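\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newcommand{\B}{\{0,1\}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\pick}{\operatorname{pick}}
\newcommand{\Read}{\textsc{Read}}
\newcommand{\Write}{\textsc{Write}}
\newcommand{\Scan}{\textsc{Scan}}
\newcommand{\Descend}{\textsc{Descend}}

\title{The Space Complexity of One-Write Registers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Chaudhuri, Kosa and Welch \cite{CKW} showed in 1991 that a wait-free $k$-valued regular register, for
any number of readers, can be built from $\binom k2$ shared bits so that each write changes only one
bit. They proved this optimal for a restricted class of algorithms. The lower bounds known outside
that class are linear in $k$.

We close this gap. For readers that do not write, the optimal number of bits is $\Theta(k\log k)$:
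\begin{itemize}
\item every one-write regular register uses at least $(1-o(1))\,k\log_2 k$ bits, even if the bits
are atomic and a read only has to terminate when it runs alone;
\item there is a wait-free one-write register with $O(k\log k)$ bits whose reads take a number of
steps polynomial in $k$. It is regular if the bits are safe, and atomic if they are atomic.
\end{itemize}
We also show that, for regular registers, the logarithmic factor is the price of the single write:
when a write may change two bits, the optimal number of bits is $\Theta(k)$.
\end{abstract}

\section{Shared registers}

Logarithms are in base $2$, and $\oplus$ is bitwise addition modulo $2$. The set of \emph{values} is
$V:=\{0,\dots,k-1\}$, with $k\geq2$. The set of finite words over $K\subseteq V$ is $K^*$. A
\emph{configuration} is a vector $x\in\B^m$ giving the contents of $m$ shared bits.

A register is accessed by one writer and any number of readers. Processes are deterministic and
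asynchronous, and their local memory is not counted. We use the correctness conditions of Lamport
\cite{Lamport}.

\begin{definition}[Safe, regular, atomic]
A register is \emph{safe} if a read that overlaps no write returns the last value written, or the
initial value if there is none. It is \emph{regular} if every read returns the value left by the
writes that precede it, or the value of a write that overlaps it. It is \emph{atomic} if every
operation appears to take effect at one instant of its duration.
\end{definition}

An \emph{implementation} of a register over $V$, with initial value $0$, consists of programs \Read{}
and $\Write(b)$ that operate on shared bits. Accesses to these bits are called \emph{physical}. The
implementation is \emph{wait-free} if each operation ends after finitely many of its own steps,
whatever the other processes do. A reader is \emph{invisible} if it performs no physical write.

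\begin{definition}[$w$-write register]
An implementation is \emph{$w$-write} if each \Write{} performs at most $w$ physical writes. We denote
by $M_w(k)$ the least number of safe bits in a wait-free $w$-write implementation of a regular
register over $V$ with invisible readers.
\end{definition}

\begin{example}\label{ex:xor}
The algorithm of \cite{CKW} has one bit for each pair $\{a,b\}$, flipped when the value passes from
$a$ to $b$ or back. It gives $M_1(k)\leq\binom k2$.

A safe register is cheaper \cite{CW}. Let $k$ be a power of two, take one bit for each nonzero
$\delta\in V$, and decode a configuration as the $\oplus$-sum of the indices of its ones. To pass from
$a$ to $b\neq a$, the writer flips bit $a\oplus b$. This register is not regular. With $k=4$, a reader
may find bits $1$ and $2$ at zero, wait while $\Write(1)$ and $\Write(2)$ flip bits $1$ and $3$, and
then find bit $3$ at one. It returns $3$, which was never written.
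\end{example}

\section{One-Write Registers}

\subsection{Lower bound}

Fix a one-write implementation of a regular register from $m$ atomic bits. We only assume that some
reader is invisible and that an operation terminates when it runs alone. The other readers take no
step.

Lemma~\ref{lem:stable} shows that if the writer keeps to a subset of the values, the memory can be
driven into a hypercube that excludes all other values. The fixed bits of this hypercube act as locks
on the excluded values. Lemma~\ref{lem:burst} bounds the number of small locks that one configuration
can satisfy. Theorem~\ref{thm:lower} deduces that the memory nearly determines the order in which the
values fell out of use.

\subsubsection{Stable hypercubes}

A \emph{history} is a word $h\in V^*$. Let $x(h)$ be the configuration reached when the writer, running
alone, writes the letters of $h$. Let $\val(h)$ be the last letter of $h$, or $0$ if $h$ is empty. A
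first \Read{} that runs alone after $h$ returns $\val(h)$. Hence
\begin{equation}\label{eq:determines}
x(h)=x(h')\ \Longrightarrow\ \val(h)=\val(h')\enspace.
\end{equation}

\begin{definition}[Stable history]
For a history $h$ and a set $K\subseteq V$, let
\begin{align*}
F(h,K)&:=\{i\mid x(hu)_i\neq x(h)_i\text{ for some }u\in K^*\}\enspace,\\
C(h,K)&:=\{y\in\B^m\mid y_i=x(h)_i\text{ for all }i\notin F(h,K)\}\enspace.
\end{align*}
The history $h$ is \emph{$K$-stable} if $\val(h)\in K$ and $F(hu,K)=F(h,K)$ for all $u\in K^*$.
\end{definition}

For every $u\in K^*$ we have $x(hu)\in C(h,K)$ and $F(hu,K)\subseteq F(h,K)$. If $K\neq\emptyset$, every
history $h$ therefore has a $K$-stable extension $hu$ with $u\in K^*$: take a nonempty $u$ that
minimizes $|F(hu,K)|$.

\begin{lemma}\label{lem:stable}
If $h$ is $K$-stable and $h'$ is any history with $x(h')\in C(h,K)$, then $\val(h')\in K$.
\end{lemma}
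\begin{proof}
Run $h$ and start the first \Read{} of the invisible reader. Suppose that it is about to read bit $i$,
and that this bit differs from $x(h')_i$. Both $x(h')$ and the current configuration lie in $C(h,K)$,
so $i\in F(h,K)$. By stability, some further sequence of \Write{}s with values in $K$ changes bit $i$.
We run this sequence before letting the reader proceed.

The reader thus sees what it would see when running alone after $h'$, and returns $\val(h')$. The
value preceding the \Read{} and all values written during it belong to $K$. Regularity gives
$\val(h')\in K$. \qed
\end{proof}

\subsubsection{Counting}

The next lemma is the only place where we use the one-write hypothesis.

\begin{lemma}\label{lem:burst}
Let $h$ be a history, $Q\subseteq V$ and $g\geq1$. Suppose that each $b\in Q$ has a set $L_b$ of at
most $g$ bits such that, for every $u\in Q^*$, the configurations $x(hub)$ and $x(h)$ differ somewhere
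on $L_b$. Then $|Q|\leq44g^2$.
\end{lemma}
\begin{proof}
Let $s:=|Q|\geq1$ and $r:=\lceil s/(4g)\rceil$. We extend $h$ by $r$ letters. At each stage, call
$b\in Q$ \emph{intact} if no bit of $L_b$ has been flipped since the end of $h$.

Suppose that $n$ values are intact. Writing an intact value $b$ next would flip exactly one bit $f_b$,
and $f_b\in L_b$. By (\ref{eq:determines}), these $n$ bits are distinct. So at most $ng$ pairs
$(b,b')$ of intact values satisfy $f_b\in L_{b'}$. It follows that for at least $n/2$ intact values
$b$, writing $b$ makes at most $2g$ values cease to be intact. We choose any such $b$ as the next
letter. Before each of the $r$ choices, $n\geq s-2g(r-1)>s/2$. We thus obtain at least $(s/4)^r$ words
$u$ of length $r$.

For each such word, $x(hu)$ differs from $x(h)$ in exactly $r$ bits, all in $\bigcup_{b\in Q}L_b$.
Moreover, $x(hu)$ determines $u$. Indeed, it determines the last letter $b$ by (\ref{eq:determines}).
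As $b$ was intact, the last bit flipped is the only bit of $L_b$ on which $x(hu)$ and $x(h)$ differ.
We undo this flip and repeat. Therefore
\[
(s/4)^r\leq\binom{sg}{r}\leq(esg/r)^r\leq(4eg^2)^r\enspace,
\]
and $s\leq16eg^2\leq44g^2$. \qed
\end{proof}

\begin{theorem}\label{thm:lower}
The number of bits satisfies $m\geq k\log k-3k\log\log k-O(k)$.
\end{theorem}
\begin{proof}
For a sequence $\sigma$ of at most $k-1$ distinct values, let $K_\sigma$ be the set of values absent
from $\sigma$. We choose $K_\sigma$-stable histories $h_\sigma$ by induction. For the empty sequence,
take any $V$-stable history. Let $h_{\sigma b}$ be a $K_{\sigma b}$-stable extension of $h_\sigma$ by a
word over $K_{\sigma b}$. Put $F_\sigma:=F(h_\sigma,K_\sigma)$ and $C_\sigma:=C(h_\sigma,K_\sigma)$.
Then $F_{\sigma b}\subseteq F_\sigma$ and $C_{\sigma b}\subseteq C_\sigma$. Let
$L_{\sigma b}:=F_\sigma\setminus F_{\sigma b}$.

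For $u\in K_\sigma^*$, the configuration $x(h_\sigma ub)$ lies in $C_\sigma$. By
Lemma~\ref{lem:stable}, it does not lie in $C_{\sigma b}$. Hence
\begin{equation}\label{eq:lock}
x(h_\sigma ub)\text{ differs on }L_{\sigma b}\text{ from every element of }C_{\sigma b}\enspace.
\end{equation}
In particular $L_{\sigma b}\neq\emptyset$.

There are $k!$ sequences $\pi=b_1\dots b_{k-1}$ of distinct values. Define the \emph{type} of $\pi$ as
$(y,g_1,\dots,g_{k-1})$, where $y:=x(h_\pi)$ and $g_j:=|L_{b_1\dots b_j}|$. These $k-1$ sets are
nonempty and pairwise disjoint, so $g_j\geq1$ and $\sum_jg_j\leq m$. Thus there are at most
$2^m\binom m{k-1}$ types.

Fix a type, a sequence $\pi$ of this type, and its prefix $\sigma$ of length $j-1$. Let $Q$ be the set
of values $b$ such that $\sigma b$ is a prefix of some sequence of this type. For every $b\in Q$ we
have $y\in C_{\sigma b}$ and $|L_{\sigma b}|=g_j$. Also, $h_\pi$ extends $h_\sigma$ by a word over
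$K_\sigma$, and $Q\subseteq K_\sigma$. By (\ref{eq:lock}), Lemma~\ref{lem:burst} applies to $h_\pi$ and
the sets $L_{\sigma b}$. It gives $|Q|\leq44g_j^2$.

So at most $\prod_j44g_j^2$ sequences share the type. By the inequality of arithmetic and geometric
means,
\[
k!\ \leq\ 2^m\binom m{k-1}\left(44\Big(\frac m{k-1}\Big)^2\right)^{k-1}
\ \leq\ 2^m\left(120\Big(\frac m{k-1}\Big)^3\right)^{k-1}\enspace.
\]
If $m>k\log k$, there is nothing to prove. Otherwise, taking logarithms gives the bound. \qed
\end{proof}

\subsection{Upper bound}\label{sec:upper}

We assume that $k=2^\ell$. Other sizes follow by rounding up, since a regular register returns only its
initial value or values that were written.

The memory holds an ordering $w_1,\dots,w_k$ of the values and a chain of cells. A chain of length $r$
certifies that the current value is none of $w_1,\dots,w_r$. Writing one of the first $r+1$ values
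advances a counter, which cuts the chain. Writing any other value contributes one bit to the next cell
of the chain. In both cases the same flip also encodes the value written.

Lemmas~\ref{lem:rounds} and~\ref{lem:writer} describe the writer. Lemma~\ref{lem:scan} shows that a
reader can copy a set of bits correctly unless they change many times. Lemma~\ref{lem:reader} uses the
fact that many changes are informative too: either the chain grows, or a counter reveals a value that
was written. Theorem~\ref{thm:upper} follows.

\subsubsection{Memory}

A \emph{virtual bit} is the sum modulo $2$ of four physical bits, labelled $0,1,2,3$. The \emph{mode} of
a configuration is the $\oplus$-sum of the labels of all physical bits equal to one. With one physical
flip, the writer can flip any given virtual bit and set the mode to any given element of
$\{0,1,2,3\}$.

Let $\mathcal N:=\B^{\ell+3}$, a set of size $8k$. The virtual bits form the following records.
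\begin{itemize}
\item There are $k-1$ \emph{counters} $R_1,\dots,R_{k-1}$. Each has a \emph{position}
$c\in\mathbb Z/2k\mathbb Z$, a \emph{phase} $p\in\B$, and two \emph{tags}
$\theta^0,\theta^1\in\mathcal N$. The position is stored in the cyclic binary reflected Gray code, so
that an increment flips one virtual bit. A counter has $3\ell+8$ virtual bits.
\item There are $2k$ \emph{cells}. Each has a one-bit \emph{flag} and a \emph{payload}
$(j,R,\nu,\nu')$. Here $j$ is an $\ell$-bit integer, $R$ is a counter state, and $\nu,\nu'\in\mathcal N$
are \emph{names}. A payload has $q:=6\ell+14$ virtual bits. A cell is \emph{valid} if its flag is one.
\end{itemize}
Altogether $m\leq k(60\ell+152)$. All bits are initially zero.

For a nonempty $W\subseteq V$ and a position $c$, let $\pick(W,c)$ be the element of $W$ of rank
$(c\bmod k)\bmod|W|$, ranks starting from $0$. If $c$ runs through $k$ consecutive positions, then
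$\pick(W,c)$ runs through all of $W$. In a configuration where $R_j$ has position $c_j$, we set
\[
V_1:=V,\qquad w_j:=\pick(V_j,c_j),\qquad V_{j+1}:=V_j\setminus\{w_j\}\qquad(1\leq j<k)\enspace.
\]
The set $V_j$ depends only on the first $j-1$ counters, and $V_k$ is a singleton $\{w_k\}$.

\begin{definition}[Chain, depth]
A \emph{chain} of length $r$, where $0\leq r<k$, is a sequence of valid cells $e_1,\dots,e_r$ whose
payloads have the form $(j,R_j,\nu_j,\nu_{j+1})$ for $j=1,\dots,r$, with $\nu_1=0$. The \emph{depth}
$t(y)$ of a configuration $y$ is one plus the greatest length of a chain in $y$.
\end{definition}

The \emph{spare cells} of a chain $E$ are the first $k$ cells outside $E$, numbered $0,\dots,k-1$ in
order. As in Example~\ref{ex:xor}, let $\Sigma(E)$ be the $\oplus$-sum of the numbers of the spare cells
that have an odd number of virtual bits equal to one. If $y$ has depth $t$ and a unique longest chain
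$E$, its \emph{decoding} is
\[
D(y):=\begin{cases}
\pick(V_t,c_t)&\text{in mode }0,\\
\pick(V_t,c_t-1)&\text{in mode }1,\\
\Sigma(E)&\text{in mode }2,\\
\Sigma(E\text{ without its last cell})&\text{in mode }3.
\end{cases}
\]
Whenever this is undefined, we put $D(y):=0$.

\subsubsection{The writer}

The writer keeps a local copy of the memory. It changes a counter only by \emph{advancing} it, which
flips one of its virtual bits. The successive advances of each counter are grouped into \emph{rounds}.
At the first advance of a round, let $p$ be the phase. The writer chooses a tag $\theta$ that differs
from the field $\theta^{1-p}$ of the counter state stored in every cell. This is possible because
$2k<|\mathcal N|$. The advances of the round are then, in order:
\begin{enumerate}
\item the flips that turn $\theta^{1-p}$ into $\theta$, one for each differing bit;
\item $k-1$ increments of the position;
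\item one flip of the phase.
\end{enumerate}
The writer remembers how far each counter is in its round, and resumes there at its next advance.

It also keeps an integer $t$, a list of cells $E=(e_1,\dots,e_{t-1})$ and names $\nu_1,\dots,\nu_t$.
Initially $t=1$ and $\nu_1=0$. An \emph{attempt} starts initially, after every advance, and after every
closing fill, defined below. At the start of an attempt with $t<k$, the writer chooses a name $\nu^+$
that occurs in neither name field of any cell, valid or not. This is possible because
$4k<|\mathcal N|$. The \emph{target} of the attempt is the payload $(t,R_t,\nu_t,\nu^+)$.

\medskip\noindent
$\Write(b)$ does nothing if $b$ is the current value. Otherwise it does one of the following.
\begin{description}
\item[Advance.] If $b=w_j$ with $j\leq\min(t,k-1)$, advance $R_j$. Set the mode to $1$ if this
increments the position, and to $0$ otherwise. Set $t:=j$ and truncate the two lists accordingly.
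\item[Fill.] Otherwise, take the spare cell of $E$ with number $\Sigma(E)\oplus b$. If it is valid,
clear its flag. If it is invalid and its payload differs from the target, flip one differing bit. In
these two cases the fill is \emph{ordinary}, and the mode is set to $2$. In the remaining case the fill
is \emph{closing}: set the flag with mode $3$, append the cell to $E$, put $\nu_{t+1}:=\nu^+$, and
increase $t$ by one.
\end{description}
Each \Write{} flips at most one physical bit. The payload of a cell never changes while the cell is
valid. Lemma~\ref{lem:writer} will show that a fill is never required when $t=k$.

We number the physical flips $1,2,\dots$, and let $x^\tau$ be the configuration after flip $\tau$. Let
$v^\tau$ be the value of the \Write{} that performs it, with $x^0=0$ and $v^0=0$. An integer interval
$\Omega=[\alpha,\beta]$ \emph{contains} the flips $\alpha+1,\dots,\beta$. Its \emph{values} are
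$v^\alpha,\dots,v^\beta$.

\begin{lemma}\label{lem:rounds}
Let $1\leq j<k$.
\begin{enumerate}
\item[(a)] Just after an advance of $R_j$, no valid cell has a payload beginning with $(j,R_j)$.
\item[(b)] If $\Omega$ contains a complete round of $R_j$ and no advance of $R_1,\dots,R_{j-1}$, then
every element of $V_j$ is a value of $\Omega$.
\item[(c)] If $\Omega$ contains no complete round of $R_j$, then it contains fewer than
$2(k+\ell+3)$ advances of $R_j$, of which at most $2k-2$ are increments. Within $\Omega$, this counter
never returns to a state it has left.
\end{enumerate}
\end{lemma}
\begin{proof}
Call \emph{states of a round} the states of $R_j$ just before the advances of that round. They are
pairwise distinct, and they share the phase $p$ and the tag $\theta^p$. Consecutive rounds have
different phases. An interval that contains no complete round meets the states of at most two rounds.
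A round has at most $k+\ell+3$ advances, of which $k-1$ are increments. This proves (c).

The states of a round include $k$ consecutive positions, and an advance from position $c$ is performed
by a \Write{} of $\pick(V_j,c)$. This proves (b).

For (a), let the new state $R$ belong to round $\rho$ and have phase $p$. Suppose that the payload of a
valid cell begins with $(j,R)$. This cell last became valid at an earlier time when $R_j$ was in state
$R$, and has not changed since. By the first paragraph, $R_j$ was then in a state of some round
$\rho'\leq\rho-2$. So the cell already held $R$ at the first advance of round $\rho-1$. But at that
advance, the tag $\theta^p$ of $R$ was chosen to differ from the corresponding field of every cell, a
contradiction. \qed
\end{proof}

\begin{lemma}\label{lem:writer}
The writer is well defined, and the following properties hold.
\begin{enumerate}
\item[(a)] In every $x^\tau$, the writer's $t$ is the depth and $E$ is the unique longest chain.
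Moreover $D(x^\tau)=v^\tau$ and $v^\tau\in V_t$.
\item[(b)] An attempt has at most $k(q+1)$ ordinary fills.
\item[(c)] If flip $\tau$ increases the depth from $t$, then it increases it to $t+1$, and
$v^{\tau-1}\in V_{t+1}$.
\item[(d)] If $t(x^\alpha)>j$ and $[\alpha,\beta]$ contains no advance of $R_1,\dots,R_j$, then the
depth exceeds $j$ throughout $[\alpha,\beta]$, and the cells $e_1,\dots,e_j$ do not change.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (a) by induction, together with the following invariant. For $j<t$, the cell $e_j$ is the only
valid cell whose payload begins with $(j,R_j,\nu_j)$, and its last field is $\nu_{j+1}$. If $t<k$, no
valid cell has a payload beginning with $(t,R_t,\nu_t)$. The invariant implies the claims on $t$ and
$E$. Everything holds initially. If $t=k$, then the current value is $w_k$, so any other value causes
an advance. Hence the next \Write{} is always defined.

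An advance of $R_j$ leaves $V_j$ and the conditions for smaller indices unchanged. The condition for
$j$ follows from Lemma~\ref{lem:rounds}(a). The value written belongs to $V_j$, and it is the new
decoding by the choice of the mode.

In a fill, $b\in V_{t+1}$. Relative to the chain $E$ before the fill, the parity of spare cell
$\Sigma(E)\oplus b$ changes, so $\Sigma(E)$ becomes $b$. An ordinary fill touches a cell outside $E$ and
leaves it invalid, which preserves the invariant. A closing fill creates the only valid cell beginning
with $(t,R_t,\nu_t)$. Every other valid cell is unchanged since the attempt began, and so does not
contain $\nu^+$. Thus, if $t+1<k$, no valid cell begins with $(t+1,R_{t+1},\nu^+)$. In both cases the
new decoding is $b$. This proves (a).

During an attempt, the target and the spare cells are fixed. Each spare cell receives at most one
ordinary fill on its flag and $q$ on its payload, which gives (b).

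Only a closing fill increases the depth. No payload contains $\nu^+$ when an attempt starts, so a
closing fill directly follows an ordinary fill of the same attempt. The value of that fill is in
$V_{t+1}$, which gives (c).

Finally, an advance of $R_i$ with $i>j$ sets the depth to $i$, and a fill never changes a cell of the
current chain. This gives (d). \qed
\end{proof}

\subsubsection{Observations}

A safe bit may return either value, in any order, while it is being flipped. The next definition states
what a reader can still rely on.

\begin{definition}[Observation]
A sequence of physical reads is an \emph{observation} of an interval $\Omega$ if its reads can be given
\emph{indices} $\tau_1,\tau_2,\ldots\in\Omega$ so that the $i$th read returns the content of its bit in
$x^{\tau_i}$, and $\tau_{i'}\geq\tau_i-1$ whenever $i<i'$.
\end{definition}

For a physical read $e$, let $\lambda(e)$ be the number of flips that end before $e$ begins. Let
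$\mu(e)$ be the number of flips that begin before $e$ ends. The \emph{window} of a sequence of reads by
one process, from $e$ to $e'$, is $[\lambda(e),\mu(e')]$.

\begin{lemma}\label{lem:window}
With safe bits, the physical reads of a \Read{} form an observation of its window. If every \Read{}
returns a value of its window, then the register is regular. If in addition the bits are atomic, then
the register is atomic.
\end{lemma}
\begin{proof}
If $[\lambda(e),\mu(e)]$ contains no flip of the bit read by $e$, then $e$ returns its content in
$x^{\lambda(e)}$. Otherwise the bit takes both values in this interval. So $e$ has an index in
$[\lambda(e),\mu(e)]$. Flips are sequential, so $\lambda(e')\geq\mu(e)-1$ whenever $e$ precedes $e'$.
This proves the first claim.

Let $[\alpha,\beta]$ be the window. For $\alpha<\tau\leq\beta$, the \Write{} that performs flip $\tau$
overlaps the \Read{}. The value $v^\alpha$ either belongs to an overlapping \Write{} or is the value
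left by the preceding ones, since a \Write{} without a flip repeats the current value. This gives
regularity.

With atomic bits, physical operations can be taken as instantaneous. Let a \Write{} take effect at its
flip, or anywhere in its duration if it has none. Let a \Read{} that returns $v^\tau$, with $\tau$ in its
window, take effect at an instant of its duration when the memory is $x^\tau$. This gives atomicity.
\qed
\end{proof}

A \emph{collect} of a set $G$ of physical bits reads each of them once. Given an integer $N\geq1$, the
procedure $\Scan(G)$ performs $2N^2$ collects of $G$ and returns a most frequent result.

\begin{lemma}\label{lem:scan}
Let $\Scan(G)$ be part of an observation, and let $I$ be the smallest interval containing its indices.
\begin{enumerate}
\item[(a)] Every bit of $G$ that is constant on $I$ is reported correctly.
\item[(b)] If $I$ contains fewer than $N$ flips of bits of $G$, the result is the restriction of
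$x^\tau$ to $G$, where $\tau$ is the index of one of the reads of the scan.
\end{enumerate}
\end{lemma}
\begin{proof}
Claim (a) holds for every collect. For (b), define the \emph{height} of a read of index $\tau$ as the
number of flips of bits of $G$ contained in $[\min I,\tau]$. Heights lie in $\{0,\dots,N-1\}$, and no
height is more than one below an earlier height.

Call a collect \emph{narrow} if its heights differ by at most one, and \emph{wide} otherwise. A narrow
collect draws on at most two states of $G$, which differ in a single bit. So it returns the state of $G$
at the index of one of its reads. A wide collect raises the greatest height seen so far, taken to be $0$
initially. So there are at most $N-1$ wide collects.

More than $N(N-1)$ collects are therefore narrow, and they have at most $N$ different results. A most
frequent result thus occurs at least $N$ times, hence at least once in a narrow collect. \qed
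\end{proof}

\subsubsection{The reader}

Let $N:=k(q+3)$. Then $N>k(q+1)+2$ and $N\geq2(k+\ell+3)$. Let $P_j$ be the set of physical bits of
$R_j$, and $G_j$ the set of all physical bits outside $P_1\cup\dots\cup P_j$.

The procedure $\Descend(j,z)$ receives contents $z$ for $P_1\cup\dots\cup P_{j-1}$, and never reads these
bits. Let $W$ be the set $V_j$ determined by $z$.
\begin{enumerate}
\item If $j=k$, return the element of $W$.
\item $\xi:=\Scan(P_j)$.
\item $y:=\Scan(G_j)$, then $y':=\Scan(G_j)$. Complete both into configurations using $z$ and $\xi$.
\item If $t(y')\leq j$, then $v:=D(y)$. Otherwise $v:=\Descend(j+1,(z,\xi))$.
\item $\xi':=\Scan(P_j)$.
\item If $\xi'\neq\xi$, let $c$ and $c'$ be the positions stored in $\xi$ and $\xi'$. Replace $v$ by
$\pick(W,c')$ if $c=c'+1$, and by $\pick(W,c)$ otherwise.
\item Return $v$ if $v\in W$, and $\min W$ otherwise.
\end{enumerate}
A \Read{} calls \Descend{} with $j=1$ and empty $z$.

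\begin{definition}[Admissible interval]
An interval $\Omega$ is \emph{admissible} for $(j,z)$ if the bits $P_1\cup\dots\cup P_{j-1}$ hold $z$
throughout $\Omega$, all values of $\Omega$ belong to $W$, and $t(x^\tau)\geq j$ for every
$\tau\in\Omega$ except possibly the first.
\end{definition}

\begin{lemma}\label{lem:reader}
If the reads of $\Descend(j,z)$ form an observation of an interval $\Omega$ admissible for $(j,z)$, then
it returns a value of $\Omega$.
\end{lemma}
\begin{proof}
We use downward induction on $j$. If $j=k$, then $W$ is a singleton and the claim follows from
admissibility. Let $j<k$. The result always belongs to $W$. By Lemma~\ref{lem:rounds}(b), we may thus
assume that $\Omega$ contains no complete round of $R_j$. It suffices to show that $v$ is a value of
$\Omega$ after step~6, since step~7 then returns it.

By Lemmas~\ref{lem:rounds}(c) and~\ref{lem:scan}(b), $\xi$ and $\xi'$ are the contents of $P_j$ at
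indices $\tau$ and $\tau'$ of reads in steps~2 and~5. In particular $\tau'\geq\tau-1$.

\smallskip\noindent\emph{Case 1: $\xi\neq\xi'$.}
If $\tau<\tau'$, then $\Omega$ contains an advance from position $c$, so $\pick(W,c)$ is a value of
$\Omega$. At most $2k-2$ increments lead from $c$ to $c'$. Hence $c\neq c'+1$, and step~6 selects this
value. Otherwise $\tau'=\tau-1$, and flip $\tau$ is an advance from $\xi'$ to $\xi$. Then
$v^\tau=\pick(W,c')$ and $c\in\{c',c'+1\}$. Step~6 selects $v^\tau$ for both values of $c$.

\smallskip\noindent\emph{Case 2: $\xi=\xi'$.}
By Lemma~\ref{lem:rounds}(c), the indices of $\Omega$ at which $P_j$ holds $\xi$ form an interval
$J=[\alpha,\beta]$, which contains $\tau$ and $\tau'$. The reads of steps~3 and~4 have indices in
$[\alpha-1,\beta+1]\cap\Omega$. If $\alpha-1\in\Omega$, then flip $\alpha$ affects a bit of $P_j$. The
same holds for flip $\beta+1$ if $\beta+1\in\Omega$. These two steps do not read $P_j$, so we may replace
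their indices $\alpha-1$ by $\alpha$ and $\beta+1$ by $\beta$. Their reads now form an observation of
$J$, on which the first $j$ counters are constant.

Let $\gamma$ be the first index in $J$ of depth greater than $j$, or $\beta+1$ if there is none. The
depth is exactly $j$ at the indices $\alpha+1,\dots,\gamma-1$. At depth $j$, only $R_1,\dots,R_j$ can be
advanced, and $J$ contains no such advance. So the flips $\alpha+2,\dots,\gamma-1$ are ordinary fills of
a single attempt. By Lemma~\ref{lem:writer}(b), $\gamma-\alpha\leq k(q+1)+2<N$.
Lemma~\ref{lem:scan}(b) now gives the following property.
\begin{itemize}
\item[$(*)$] If all indices of a scan in step~3 are at most $\gamma$, its completed result is
$x^\sigma$ for one of these indices $\sigma$.
\end{itemize}

Suppose that $t(y')\leq j$. Some read of the second scan has an index below $\gamma$. Otherwise,
Lemmas~\ref{lem:writer}(d) and~\ref{lem:scan}(a) would give a chain of length $j$ in $y'$. Consequently,
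all indices of the first scan are at most $\gamma$. By $(*)$ and Lemma~\ref{lem:writer}(a),
$D(y)=v^\sigma$ for some $\sigma\in J$.

Suppose instead that $t(y')>j$. Some read of the second scan has an index at least $\gamma$. Otherwise,
$(*)$ would give $y'=x^\sigma$ with $\sigma<\gamma$, a configuration of depth at most $j$. So
$\gamma\leq\beta$, and the reads of the recursive call form an observation of
$J':=[\max(\alpha,\gamma-1),\beta]$. On $[\gamma,\beta]$ the depth exceeds $j$ and the values belong to
$V_{j+1}$, by Lemma~\ref{lem:writer}(d) and~(a). If $\gamma>\alpha$, then flip $\gamma$ raises the depth
from $j$ to $j+1$ and $v^{\gamma-1}\in V_{j+1}$, by Lemma~\ref{lem:writer}(c). Thus $J'$ is admissible
for $(j+1,(z,\xi))$. By induction, $v$ is a value of $J'\subseteq\Omega$. \qed
\end{proof}

\begin{theorem}\label{thm:upper}
For every $k\geq2$, there is a wait-free one-write implementation of a $k$-valued register, for any
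number of invisible readers, with $O(k\log k)$ bits and $O(k^4\log^3k)$ physical reads per \Read{}. It
is regular if the bits are safe, and atomic if they are atomic.
\end{theorem}
\begin{proof}
Every interval is admissible for $j=1$, so Lemmas~\ref{lem:window} and~\ref{lem:reader} give
correctness. A \Read{} performs fewer than $4k$ scans, each of at most $2N^2m$ physical reads. Both $N$
and $m$ are $O(k\log k)$. \qed
\end{proof}

Atomic bits are safe, and atomic registers are regular. Theorems~\ref{thm:lower} and~\ref{thm:upper}
therefore combine as follows.

\begin{corollary}
$M_1(k)=\Theta(k\log k)$. The same order is optimal for wait-free one-write implementations, with
invisible readers, of a regular register from regular bits and of an atomic register from atomic bits.
\end{corollary}

\section{Discussion}

The closest earlier work is \cite{CKW}. Besides the algorithm with $\binom k2$ bits, it proves a lower
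bound of $2k-1-\lfloor\log k\rfloor$ for a broad class of one-write algorithms, and the optimality of
$\binom k2$ for a restricted class. The quadratic bound is quoted without this restriction in
\cite{Wei}. Theorem~\ref{thm:upper} shows that the restriction cannot be dropped.

Without a limit on physical writes, the tree algorithm of Chaudhuri and Welch \cite{CW} uses $k-1$ bits
and $\lceil\log k\rceil$ writes. Wei \cite{Wei} proved that $k-1$ bits are necessary when some reader is
invisible; see also \cite{WY}. Appendix~\ref{app:two} shows that linear space is already possible with
two writes. For a single reader that may write, Papatriantafilou and Tsigas \cite{PT} obtain a one-write
atomic register of linear size by handshaking. This cannot extend to arbitrarily many readers. As
observed in \cite{Wei}, if each bit is written by only one process and the readers outnumber the bits,
then some reader is invisible. Theorem~\ref{thm:lower} then applies.

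Several of our tools are borrowed. Withdrawing values one at a time, so as to freeze more and more
storage, is the method of \cite{Wei} and of Berger, Keidar and Spiegelman \cite{BKS}. The extra factor
$\log k$ comes from Lemma~\ref{lem:burst} and from comparing all orders of withdrawal. Describing
possible readings by the hypercube in which the changing components are free is a technique used for
Boolean networks in \cite{MP}. The nested counters resemble the round-robin strategies for Muller games
\cite{McN,Zie}, where factorial memory is known to be necessary \cite{DJW}. The function $\Sigma$ is the
safe encoding of \cite{CW}, and repeated collects are standard in snapshot algorithms \cite{Afek}.

Two quantitative questions remain. We have not determined the leading constant of $M_1(k)$. Our reader
is also slower than that of \cite{CKW}, which takes $O(k^2)$ steps, and it depends on reading bits many
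times. We do not know whether subquadratic space is possible if a \Read{} may access each bit only once.

\appendix

\section{Space Complexity with Two or More Writes}\label{app:two}

We use one published result. Lamport's unary construction \cite[Part II]{Lamport} is a wait-free regular
$k$-valued register with invisible readers. It uses at most $k$ regular bits and at most $k$ physical
accesses per operation. A safe bit is regular if writes that would not change it are skipped, so safe
bits suffice.

\subsection{Algorithm}

Let $k$ be a power of two. The memory consists of the $k-1$ bits $X$ of Example~\ref{ex:xor}, one
\emph{mask} bit for each value, and a unary register $T$. All masks are initially zero.

The writer runs a background task in \emph{cycles} of $2k$ steps. At the first step of a cycle, let $u$
be the current value and set $S:=\{u\}$. The first $k$ steps write $u$ to $T$, with at most one physical
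write per step. Each of the last $k$ steps considers one value $a$, and sets its mask if $a\notin S$
and the mask is zero. Initially $S=\{0\}$.

$\Write(b)$ does nothing if $b$ is the current value $a$. Otherwise it first adds $b$ to $S$. If the mask
of $b$ is one, it clears the mask and then flips bit $a\oplus b$ of $X$. If the mask is zero, it flips
that bit and then performs one background step.

A \Read{} runs $\Scan(X)$ with $N:=6k+1$ and decodes the result as a value $b$. It then reads the mask of
$b$. It returns $b$ if the mask is zero, and the result of reading $T$ otherwise.

\subsection{Correctness}

\begin{theorem}
For every $w\geq2$ and $k\geq2$, we have $k-1\leq M_w(k)<6k$.
\end{theorem}
\begin{proof}
The lower bound is due to Wei \cite{Wei}. It also follows from the $k-1$ disjoint nonempty sets in the
proof of Theorem~\ref{thm:lower}, whose construction did not use the one-write hypothesis.

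The algorithm is wait-free and two-write. It uses at most $3k-1$ bits when $k$ is a power of two, hence
fewer than $6k$ in general. We prove that it is regular.

We count only flips of $X$, and call \Write{} $\tau$ the one that performs flip $\tau$. Let
$[\alpha,\beta]$ be the window of the scan. As in Lemma~\ref{lem:window}, the scan is an observation of
this window. Regularity allows the \Read{} to return $v^\alpha$, or the value of any \Write{}
$\tau>\alpha$ that begins before the \Read{} ends. In particular, the value read from $T$ is allowed
under the following condition.
\begin{itemize}
\item[$(\dagger)$] Some cycle that starts in a \Write{} $\sigma>\alpha$ completes its write to $T$ before
the read of $T$ begins.
\end{itemize}

Between the starts of two consecutive cycles, each mask is cleared at most once, because its value then
stays in $S$. So consecutive cycles start at most $3k$ flips apart. The first starts in \Write{} $1$.

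Suppose that $\beta-\alpha<N$. By Lemma~\ref{lem:scan}, $b=v^\tau$ for some $\tau\in[\alpha,\beta]$, so
$b$ is allowed. The mask of $b$ was zero when flip $\tau$ began, or initially if $\tau=0$. If the reader
finds it at one, then a later background step has begun to set it. At that step $b\notin S$, so its cycle
started in a \Write{} $\sigma>\tau$. This cycle has completed its write to $T$, so $(\dagger)$ holds.

Suppose that $\beta-\alpha\geq N$. Some cycle starts in a \Write{} $\sigma\in[\alpha+1,\alpha+3k]$. It
ends before \Write{} $\beta$ begins, hence before the scan ends, so $(\dagger)$ holds. It remains to
consider the case where the reader finds the mask of $b$ at zero. If $b\in S$ when this cycle considered
$b$, then $b$ is the value of a \Write{} $\tau$ with $\sigma\leq\tau<\beta$. Otherwise the mask was one
after that step, and a later $\Write(b)$ has begun to clear it. In both cases $b$ is allowed. \qed
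\end{proof}

\end{document}
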